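\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[all]{xy}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cb}{\mathcal B}
\newcommand{\cd}{\mathcal D}
\newcommand{\cm}{\mathcal M}
\newcommand{\ox}{\otimes}
\newcommand{\xto}[1]{\xrightarrow{\,#1\,}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[A short proof of the theorem on Hopf comonads]
{A short proof of the B\"ohm--Lack theorem\\ on Hopf comonads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohm and Lack showed that nine Hopf-like conditions are equivalent for a
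monoidal comonad on a well-pointed naturally Frobenius map-monoidale, provided
that idempotent 2-cells split. We give a short, self-contained proof. It rests
on the observation that the comparison functors in the fundamental theorem of
Hopf modules and in its dual agree up to an equivalence, whether or not the
comonad is Hopf. The theorem then reduces to a cycle of direct implications.
It also follows that the two fundamental theorems, and the corresponding
Galois conditions, are equivalent without well-pointedness.
\end{abstract}

\maketitle

\section{Introduction}

A bialgebra $A$ over a field can be recognized as a {\em Hopf algebra} in
several ways. One may ask for an antipode, or for the invertibility of either
of the maps $x\ox y\mapsto x_1\ox x_2y$ and $x\ox y\mapsto xy_1\ox y_2$. One
may also ask for the {\em fundamental theorem of Hopf modules}, which says
that $V\mapsto V\ox A$ is an equivalence from vector spaces to Hopf modules.

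Bialgebras make sense in any {\em duoidal category} $\cd$ \cite{AM}, where the
multiplication refers to one monoidal structure $(\bullet,j)$ and the
comultiplication to another, $(\circ,i)$. The functor $V\mapsto V\ox A$ then
has two generalizations. Reading $V\ox A$ as a free module leads to a functor
$K=-\bullet a$ on the category $\cd^j$ of $j$-comodules. Reading it as a
cofree comodule leads to a functor $K'=-\circ a$ on the category $\cd_i$ of
$i$-modules. Accordingly there are two fundamental theorems, and B\"ohm, Chen
and Zhang \cite{BCZ} related each of them to its own Galois condition.

Antipodes need more structure. B\"ohm and Lack \cite{BL} defined them for
$\cd=\cm(M,M)$, where $M$ is a naturally Frobenius map-monoidale in a monoidal
bicategory $\cm$; here the bialgebras are the monoidal comonads on $M$. (An
axiomatic version, in which an antipode still makes the Galois maps
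invertible, is studied in \cite{ABCS}.) Their main result
\cite[Theorem~7.16]{BL}, which is Theorem~\ref{thm:main} below, assumes that
$M$ is well-pointed and that idempotent 2-cells split. It asserts the
equivalence of
\begin{itemize}
\item the existence of an antipode;
\item the invertibility of the co-Hopf map, two Galois conditions, and the
  fundamental theorem for $K$;
\item the invertibility of the Hopf map, two co-Galois conditions, and the
  fundamental theorem for $K'$.
\end{itemize}
In \cite{BL} the last two groups are connected only through the antipode, so
within each group the implications are needed in both directions. The proof
uses both theorems of \cite{BCZ}, and it uses well-copointedness as well as
well-pointedness. To reach the Galois conditions, it transports a larger
family of canonical maps along a strong duoidal duality on $\cd$, which comes
from a monoidal biequivalence.

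Our proof joins the two groups at their other ends. We show in
Proposition~\ref{prop:key} that for {\em every} monoidal comonad the triangle
\begin{equation}\label{eq:triangle}
\vcenter{\xymatrix@R=1.3pc{
\cd^j \ar[rr]^-{-\bullet i}_-{\simeq} \ar[dr]_-{K} && \cd_i \ar[dl]^-{K'}\\
& \cd^a_a}}
\end{equation}
commutes up to isomorphism, where $\cd^a_a$ is the category of Hopf modules.
The reason is just the unit axiom for a monoidal morphism. We can therefore
go from the antipode through one group of conditions, cross over by
\eqref{eq:triangle}, and return through the other. Neither the monoidal
biequivalence nor the duoidal structure of the duality is needed. The
auxiliary canonical maps and well-copointedness also disappear, and one
application of Beck's theorem replaces the two theorems of \cite{BCZ}.

We take definitions, but no results, from \cite{BL} and \cite{BCZ}. Several
ideas are borrowed, however. The treatment of antipodes is the classical
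convolution argument, adapted as in the `transform' of \cite[Section~6]{BL};
we carry it out in a Kleisli category and give the computations. The reduction
to (co)free objects and the use of well-pointedness follow
\cite[Theorem~7.10]{BL}, and the horizontal equivalence in
\eqref{eq:triangle} is that of \cite[Proposition~7.12]{BL}. The comonadicity
criterion of Lemma~\ref{lem:split} is found in \cite[Proposition~3.16]{Mes}.
It was applied to Hopf modules in duoidal categories by Mesablishvili and
Wisbauer \cite{MW}; see also \cite{CB}. What is new here is the isomorphism
\eqref{eq:triangle} and the shorter route that it opens.

\section{Naturally Frobenius map-monoidales}

\subsection{Conventions}

We follow the notation of \cite{BL}, treating the monoidal bicategory $\cm$ as
a Gray-monoid \cite{GPS} with unit $I$. Juxtaposition stands for the tensor
product, and binds more tightly than the horizontal composite $g.f$. Vertical
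composites are written $\theta'\cdot\theta$. The pseudofunctoriality
constraints of the tensor product are written as equalities. In displayed
composites we often omit whiskering from the label of an arrow.

\subsection{The Frobenius condition}

Let $(M,m,u)$ be a {\em map-monoidale}: a pseudomonoid whose multiplication
and unit have right adjoints $m^*$ and $u^*$, with units $\eta_m,\eta_u$ and
counits $\epsilon_m,\epsilon_u$. Its constraints $m.m1\cong m.1m$ and
$m.u1\cong1\cong m.1u$ have mates $1m^*.m^*\cong m^*1.m^*$ and
$u^*1.m^*\cong1\cong1u^*.m^*$, and we denote all of these by $\cong$. Let
$\pi\colon m1.1m^*\to m^*.m$ be the transpose under $m\dashv m^*$ of
\begin{equation}\label{eq:pi}
m.m1.1m^*\cong m.1m.1m^*\xto{\epsilon_m}m ,
\end{equation}
and let $\pi'\colon 1m.m^*1\to m^*.m$ be its mirror image. We assume
throughout that $M$ is {\em naturally Frobenius} \cite{LSW}, meaning that
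$\pi$ and $\pi'$ are invertible.

The definition of the mates, together with a triangle identity, gives two
formulas. First, the transpose of
\[
\omega=\big(1m^*\xto{\eta_m}1m^*.m^*.m\cong m^*1.m^*.m\big)
\]
under $m.m1\dashv m^*1.m^*$ is \eqref{eq:pi}. So $\omega$ is the transpose of
$\pi$ under $m1\dashv m^*1$:
\begin{equation}\label{eq:omega}
\omega=(m^*1.\pi)\cdot(\eta_m1.1m^*).
\end{equation}
Second,
\begin{equation}\label{eq:unit}
\big(u^*1\xto{\eta_m}u^*1.m^*.m\cong m\big)
=\big(u^*1\cong m.u1.u^*1\xto{\epsilon_u}m\big).
\end{equation}

Reversing both the 1-cells and the tensor product of $\cm$ makes $(M,m^*,u^*)$
a map-monoidale, which we call the {\em reversal} of $M$. By \eqref{eq:omega}
and its mirror image, its Frobenius cells are again $\pi$ and $\pi'$, so it is
naturally Frobenius.

\subsection{Duality}

Put $e=u^*.m$ and $n=m^*.u$, and consider the functor
\[
E\colon\cm(M^2,I)\to\cm(M,M),\qquad E(h)=h1.1n .
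\]
We have $E(h.f1)=E(h).f$ for $f\colon M\to M$. There is also an isomorphism
\begin{equation}\label{eq:E}
E(w.m)=w1.m1.1m^*.1u\xto{\pi}w1.m^*.m.1u\cong w1.m^* ,
\end{equation}
natural in $w\colon M\to I$. Taking $w=u^*$ gives $E(e)\cong1$, and hence
\begin{equation}\label{eq:Ef}
E(e.f1)\cong f .
\end{equation}
In the same way $\pi'$ gives $1e.n1\cong1$, so that
$e.E(h)1=h.1(1e.n1)\cong h$, naturally in $h$. Thus {\em $E$ is an
equivalence}. This is all that we need to know about duality. We write
$f^-=E(e.1f)$.

\section{Monoidal comonads}

\subsection{The duoidal category}

The category $\cd=\cm(M,M)$ is duoidal \cite{Street}, with products and units
\[
f\circ g=g.f,\quad i=1,\qquad\qquad f\bullet g=m.fg.m^*,\quad j=u.u^* .
\]
The interchange
$\xi\colon(w\circ x)\bullet(y\circ z)\to(w\bullet y)\circ(x\bullet z)$ inserts
$\eta_m$ between $wy$ and $xz$. The remaining structure consists of the
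$\bullet$-monoid $(i,\epsilon_m,\epsilon_u)$ and the $\circ$-comonoid
$(j,\xi^0,\epsilon_u)$, where $\xi^0=u.\eta_u.u^*$.

Fix a {\em monoidal comonad} $a$ on $M$. This is a bimonoid in $\cd$: a
$\bullet$-monoid $(a,\mu,\eta)$ and a $\circ$-comonoid $(a,\delta,\epsilon)$
for which $\delta$ and $\epsilon$ are monoid morphisms. Both $i$ and $j$ are
examples. Transposing $\mu$ and $\eta$ gives
\[
a_2\colon m.aa\to a.m,\quad a_0\colon u\to a.u,\qquad
a^2\colon aa.m^*\to m^*.a,\quad a^0\colon u^*\to u^*.a .
\]
The first pair is the monoidal structure of $a$, and the second is its
monoidal structure on the reversal of $M$.

\subsection{Hopf maps and Galois maps}

Write $\cd_a$ for the category of modules $(q,\gamma\colon q\bullet a\to q)$
and $\cd^a$ for that of comodules $(p,\rho\colon p\to p\circ a)$. For
$x\in\cd$, the {\em Galois} and {\em co-Galois maps} are
\begin{align*}
\beta_{q,x}&=(\gamma\circ1)\cdot\xi\cdot(1\bullet\delta)\colon
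  (q\circ x)\bullet a\to q\circ(x\bullet a),\\
\zeta_{p,x}&=(1\circ\mu)\cdot\xi\cdot(\rho\bullet1)\colon
  p\bullet(x\circ a)\to(p\bullet x)\circ a .
\end{align*}
It is convenient to remove $x$. Let $q^2\colon qa.m^*\to m^*.q$ be the
transpose of $\gamma$, and put
\begin{align*}
\hat\zeta_q&=\big(qa.m^*\xto{q\delta.m^*}1a.qa.m^*\xto{1a.q^2}1a.m^*.q\big),\\
\hat\beta_p&=\big(m.pa\xto{m.\rho a}m.aa.p1\xto{a_2.p1}a.m.p1\big).
\end{align*}
Since $\xi$ inserts $\eta_m$, we have
\begin{equation}\label{eq:whisker}
\beta_{q,x}=m.x1.\hat\zeta_q,\qquad\qquad \zeta_{p,x}=\hat\beta_p.1x.m^* .
\end{equation}
The definition of $\hat\beta_p$ applies to any $p\colon X\to M$ equipped with
a 2-cell $\rho\colon p\to a.p$. If $p.y$ is equipped with $\rho.y$, then
\begin{equation}\label{eq:py}
\hat\beta_{p.y}=\hat\beta_p.y1 .
\end{equation}
The {\em Hopf map} is $\hat\beta=\hat\beta_a$, formed with $\rho=\delta$. The
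{\em co-Hopf map} is $\hat\zeta=\hat\zeta_a$, formed with $\gamma=\mu$.
Reversal interchanges the two.

\subsection{The antipode axioms}

The (co)unit constraints identify $(f\circ j)\bullet i$ with $(u^*.f)1.m^*$,
and $i\bullet(j\circ f)$ with $m.1(f.u)$. In these terms, the 2-cell
$\phi=\phi_{a,a}$ of \cite[Section~4.5]{BL} is
\begin{equation}\label{eq:phi}
a^-.a=(e.aa)1.1m^*.1u\xto{\omega}(e.aa)1.m^*1.m^*.m.1u
\cong(u^*.(a\bullet a))1.m^* .
\end{equation}
The 2-cell $\psi=\psi_{a,a}$ is defined as $\phi$ for the reversal of $M$. By
\eqref{eq:unit}, it is
\begin{equation}\label{eq:psi}
a.a^-\cong m.j1.m1.1(aa.n)\xto{\epsilon_u}m.m1.1(aa.n)
\cong m.1((a\bullet a).u).
\end{equation}
An {\em antipode} is a 2-cell $\sigma\colon a\to a^-$ for which the diagrams
\begin{equation}\label{eq:A1}
\vcenter{\xymatrix@R=1.4pc{
a\ar[r]^-\delta\ar[d]_-\epsilon & a.a\ar[r]^-{\sigma.a} &
a^-.a\ar[r]^-\phi & (u^*.(a\bullet a))1.m^*\ar[d]^-\mu\\
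1\ar[rr]^-{\cong} && u^*1.m^*\ar[r]^-{a^0} & (u^*.a)1.m^*}}
\end{equation}
\begin{equation}\label{eq:A2}
\vcenter{\xymatrix@R=1.4pc{
a\ar[r]^-\delta\ar[d]_-\epsilon & a.a\ar[r]^-{a.\sigma} &
a.a^-\ar[r]^-\psi & m.1((a\bullet a).u)\ar[d]^-\mu\\
1\ar[rr]^-{\cong} && m.1u\ar[r]^-{a_0} & m.1(a.u)}}
\end{equation}
commute. These are the diagrams of \cite[Theorem~7.2]{BL}, because
$(\eta\circ j)\cdot\xi^0=u.a^0$ and $(j\circ\eta)\cdot\xi^0=a_0.u^*$. Reversal
fixes $a^-=e1.1a1.1n$ and interchanges the two diagrams, so it does not change
the notion of antipode.

\subsection{Hopf modules}

A {\em Hopf module} is a module and comodule satisfying
$\rho\cdot\gamma=(\gamma\circ\mu)\cdot\xi\cdot(\rho\bullet\delta)$. Their
category $\cd^a_a$ is both the category of algebras for the monad $-\bullet a$
on $\cd^a$ and the category of coalgebras for the comonad $-\circ a$ on
$\cd_a$. Thus each comodule $p$ has a {\em free} Hopf module $p\bullet a$,
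with coaction $(1\circ\mu)\cdot\xi\cdot(\rho\bullet\delta)$. Dually, each
module $q$ has a {\em cofree} Hopf module $q\circ a$.

Composing the (co)free and forgetful adjunctions through $\cd$, we obtain
\begin{alignat*}{3}
L&=-\bullet a\colon\cd^j\to\cd_a &\quad&\dashv\quad&
R&=-\circ j\colon\cd_a\to\cd^j,\\
L'&=-\bullet i\colon\cd^a\to\cd_i &&\dashv&
R'&=-\circ a\colon\cd_i\to\cd^a .
\end{alignat*}
The {\em comparison functors} $K\colon\cd^j\to\cd^a_a$ and
$K'\colon\cd_i\to\cd^a_a$ lift $L$ and $R'$. The coaction on $Kp$ and the
action on $K'q$ are
\begin{gather*}
p\bullet a\xto{\rho\bullet\delta}(p\circ j)\bullet(a\circ a)
\xto{\xi}(p\bullet a)\circ(j\bullet a)\cong(p\bullet a)\circ a,\\
(q\circ a)\bullet a=(q\circ a)\bullet(i\circ a)
\xto{\xi}(q\bullet i)\circ(a\bullet a)\xto{\gamma\circ\mu}q\circ a .
\end{gather*}
We regard a $j$-comodule $p$ as an $a$-comodule via $\eta\colon j\to a$. By
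naturality of $\xi$ and the unit law for $\mu$, the free Hopf module on this
comodule is exactly $Kp$.

The category $\cd^{\mathrm{op}}$ is duoidal, with $\circ$ and $\bullet$
interchanged. Passing to it interchanges modules with comodules,
$\beta_{q,x}$ with $\zeta_{p,x}$, the two adjunctions above, and $K$ with
$K'$.

\section{Results}

\subsection{Antipodes}

For an ordinary Hopf algebra, the inverse of the Hopf map is determined by the
module map $x\ox y\mapsto\sigma(x)y$. To imitate this, let $(\cd,\bullet)$ act
on $\cb=\cm(M^2,M)$ by $z\bullet y=m.zy.1m^*$, with constraints induced by
those of $m$ and $m^*$. Write $\cb_a$ for the category of $a$-modules in
$\cb$. Since $(z\bullet y).f1=(z.f1)\bullet y$, the comonad $G=-.a1$ on $\cb$
lifts to $\cb_a$ and preserves free modules.

Put $P=m.1a$ and $Q=a.m$, with the actions
\[
P\bullet a\cong m.1(a\bullet a)\xto{\mu}P,\qquad\quad
Q\bullet a=m.aa.m1.1m^*\xto{\pi}(a\bullet a).m\xto{\mu}Q .
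\]

\begin{lemma}\label{lem:free}
Both $P$ and $Q$ are modules, and $a_2\colon GP\to Q$ is a module morphism.
For any $z\in\cb_a$, module morphisms $f\colon GP\to z$ correspond bijectively
to 2-cells $a\to z.1u$, and module morphisms $g\colon GQ\to z$ to 2-cells
$e.a1\to u^*.z$, via
\begin{align*}
f^\flat&=\big(a\cong m.au\xto{a_0}m.aa.1u\xto{f.1u}z.1u\big),\\
g^\sharp&=\big(u^*.m.a1\xto{a^0}u^*.a.m.a1\xto{u^*.g}u^*.z\big).
\end{align*}
One recovers $g$ as the following composite, which ends with the action on
$z$:
\begin{equation}\label{eq:recover}
a.m.a1\cong(j\bullet a).m.a1\xto{\pi^{-1}}(u.e.a1)\bullet a
\xto{g^\sharp}(j.z)\bullet a\xto{\epsilon_u}z\bullet a\to z .
\end{equation}
\end{lemma}

\begin{proof}
The counit constraint identifies $P$, together with its action, with the free
module $(1u^*)\bullet a$. So $GP$ is free on $1u^*.a1=a.1u^*$. Restricting $f$
to this generator and transposing under $1u\dashv1u^*$ gives $f^\flat$.

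For $Q$, consider the functor $-.m^*\colon\cb\to\cd$. It preserves the actions
of $(\cd,\bullet)$ up to the coassociativity constraint, and it has the right
adjoint $-.m$. By doctrinal adjunction \cite{Kelly}, the mates
$(x.m)\bullet y\to(x\bullet y).m$ make $-.m$ a lax morphism of actions, and
the adjunction lifts to $a$-modules. By \eqref{eq:omega} these mates are the
2-cells $m.xy.\pi$. Hence $Q$ is the image of the regular module $a$, and
$a_2$ is a module morphism, being the transpose of the module morphism
$\mu\colon a\bullet a\to a$.

Since $\pi$ is invertible, $-.m$ preserves free modules. As $a$ is free on
$j$, it follows that $GQ$ is free on $j.m.a1=u.e.a1$. Restricting $g$ to this
generator and transposing under $u\dashv u^*$ gives $g^\sharp$. Undoing these
two steps gives \eqref{eq:recover}.
\end{proof}

\begin{theorem}\label{thm:antipode}
The existence of an antipode is equivalent to the invertibility of
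$\hat\beta$, and also to the invertibility of $\hat\zeta$.
\end{theorem}

\begin{proof}
By reversal it suffices to treat $\hat\beta$. View $a_2$ as an arrow from $P$
to $Q$ in the Kleisli category of the comonad $G$ on $\cb_a$. The
corresponding morphism of cofree coalgebras is $\hat\beta$. The forgetful
functors are conservative, so $\hat\beta$ is invertible just when $a_2$ has a
Kleisli inverse. Such an inverse is a module morphism $\tau\colon GQ\to P$
with
\begin{equation}\label{eq:kleisli}
a_2\cdot(\tau.a1)\cdot(Q.\delta1)=Q.\epsilon1
\qquad\text{and}\qquad
\tau\cdot\hat\beta=P.\epsilon1 .
\end{equation}
By Lemma~\ref{lem:free}, and since $E$ is an equivalence, the formula
\[
\sigma=\big(a\cong E(e.a1)\xto{E(\tau^\sharp)}E(e.1a)=a^-\big),
\]
which begins with \eqref{eq:Ef}, defines a bijection between module morphisms
$\tau\colon GQ\to P$ and 2-cells $\sigma\colon a\to a^-$. We check that it
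turns the two equations \eqref{eq:kleisli} into \eqref{eq:A1} and
\eqref{eq:A2}.

Applying $(-)^\sharp$, the first equation is equivalent to
\[
\big(e.a1\xto{\delta}e.a1.a1\xto{\tau^\sharp.a1}e.aa\xto{u^*.a_2}u^*.a.m\big)
=\big(e.a1\xto{\epsilon}u^*.m\xto{a^0}u^*.a.m\big).
\]
Now apply $E$ and use \eqref{eq:E}. The right side becomes the lower path of
\eqref{eq:A1}, and the first two arrows on the left become $\delta$ and
$\sigma.a$. Since $a_2=(\mu.m)\cdot(m.aa.\eta_m)$, the third becomes
\begin{multline*}
(e.aa)1.1m^*.1u\xto{\eta_m1}(e.aa)1.m^*1.m1.1m^*.1u\\
\xto{\pi}(e.aa)1.m^*1.m^*.m.1u\cong(u^*.(a\bullet a))1.m^*
\xto{\mu}(u^*.a)1.m^* .
\end{multline*}
By \eqref{eq:omega} and \eqref{eq:phi} this is $\phi$ followed by $\mu$. So
the first equation is equivalent to \eqref{eq:A1}.

Apply $(-)^\flat$ to the second equation. The right side becomes the lower
path of \eqref{eq:A2}. Identify $(GQ).1u$ with $a.a$ by the unit constraint.
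The right unit axiom for $(a_2,a_0)$ gives $\hat\beta^\flat=\delta$, so the
left side becomes $(\tau.1u)\cdot\delta$. To compute $\tau.1u$, whisker
\eqref{eq:recover}, for $g=\tau$, with $1u$, and use the isomorphism
\[
((u.h)\bullet a).1u=m.u1.a.E(h)\cong a.E(h),
\]
which is natural in $h\colon M^2\to I$. The first two steps of
\eqref{eq:recover} become the inverse of \eqref{eq:Ef} whiskered with $a$, and
the third becomes $a.E(\tau^\sharp)$. Together they give $a.\sigma$. The last
two steps, namely $\epsilon_u$ and the action on $P$, become \eqref{eq:psi}
followed by $\mu$. So the second equation is equivalent to \eqref{eq:A2}.
\end{proof}

\subsection{The Galois maps}

The object $M$ is {\em well-pointed} if, for some $v\colon I\to M$, the
functor $-.v1\colon\cm(M^2,M)\to\cm(M,M)$ is conservative. Part (iii) of the
next result, which assumes nothing about $a$, is the source of
\eqref{eq:triangle}.

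\begin{proposition}\label{prop:galois}
Let $a$ be any monoidal comonad on $M$.
\begin{enumerate}[\upshape(i)]
\item If $\hat\zeta$ is invertible, then so is every $\beta_{q,x}$.
\item If $\hat\beta$ is invertible, then so is every $\zeta_{p,x}$.
\item If $p$ is a $j$-comodule, then $\zeta_{p,x}$ is invertible.
\item If $M$ is well-pointed and every $\zeta_{p,i}$ is invertible, then so is
  $\hat\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:whisker}, in (i)--(iii) it suffices to invert $\hat\zeta_q$ or
$\hat\beta_p$. The 2-cell $\hat\zeta_q$ is natural in the module $q$, and its
domain and codomain are functors of the underlying object of $\cd$. Each
module is a coequalizer of free ones, and this coequalizer is split in $\cd$,
so both functors preserve it. We may therefore suppose $q$ to be free. Dually,
we may suppose $p$ to be a cofree $a$-comodule in (ii), and a cofree
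$j$-comodule in (iii).

(i) Let $q=y\bullet a=m.ya.m^*$. Then $q^2$ is
\[
qa.m^*\cong m1.y(aa.m^*).m^*\xto{a^2}m1.1m^*.ya.m^*\xto{\pi}m^*.m.ya.m^* .
\]
Indeed, by \eqref{eq:pi} and $(\epsilon_m.a)\cdot(m.a^2)=\mu$, the transpose
of this composite is the action
$(y\bullet a)\bullet a\cong y\bullet(a\bullet a)\to y\bullet a$. Consequently
$\hat\zeta_q$ is a coassociativity constraint followed by
$m1.y\hat\zeta.m^*$ and then $1a.\pi.ya.m^*$. All three are invertible.

(ii) For $p=a.y$, equation \eqref{eq:py} gives $\hat\beta_p=\hat\beta.y1$.

(iii) For $p=u.u^*.y$ the $a$-coaction is $a_0.u^*.y$, so \eqref{eq:py} gives
$\hat\beta_p=\hat\beta_u.(u^*.y)1$, where
\[
\hat\beta_u=\big(m.ua\xto{a_0}m.aa.u1\xto{a_2}a.m.u1\big).
\]
The left unit axiom for $(a_2,a_0)$ says that this is the isomorphism
$m.ua\cong a\cong a.m.u1$.

(iv) For the cofree comodule $p=a.v.u^*$ we have
$\zeta_{p,i}=\hat\beta.v1.u^*1.m^*$. Since $u^*1.m^*\cong1$, the 2-cell
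$\hat\beta.v1$ is invertible, and hence so is $\hat\beta$.
\end{proof}

\subsection{The two comparison functors}

\begin{lemma}\label{lem:adjoint}
For an $a$-comodule $p$, the co-Galois map $\zeta_{p,i}$ is the morphism of
Hopf modules $p\bullet a\to K'L'p$ which corresponds, by freeness, to the unit
$p\to R'L'p$. For an $a$-module $q$, the Galois map $\beta_{q,j}$ is the
morphism of Hopf modules $KRq\to q\circ a$ which corresponds, by cofreeness,
to the counit $LRq\to q$.
\end{lemma}

\begin{proof}
The unit is $((1\bullet\epsilon_u)\circ1)\cdot\rho$, so the morphism
corresponding to it is
\begin{multline*}
p\bullet a\xto{\rho\bullet1}(p\circ a)\bullet(i\circ a)
\xto{((1\bullet\epsilon_u)\circ1)\bullet1}
((p\bullet i)\circ a)\bullet(i\circ a)\\
\xto{\xi}(p\bullet i\bullet i)\circ(a\bullet a)
\xto{(1\bullet\epsilon_m)\circ\mu}(p\bullet i)\circ a .
\end{multline*}
Move $\epsilon_u$ past $\xi$ by naturality. It then cancels $\epsilon_m$, by
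the unit law of the monoid $i$, and what remains is $\zeta_{p,i}$. The second
assertion is the same calculation in $\cd^{\mathrm{op}}$.
\end{proof}

\begin{proposition}\label{prop:key}
The functor $H=-\bullet i\colon\cd^j\to\cd_i$ is an equivalence, and
$K\cong K'H$ for every monoidal comonad $a$. In particular, $K$ is an
equivalence if and only if $K'$ is.
\end{proposition}

\begin{proof}
For a $j$-comodule $p$, the free Hopf module on $p$ is $Kp$. By
Lemma~\ref{lem:adjoint}, the maps $\zeta_{p,i}$ therefore form a natural
transformation $K\to K'H$. It is invertible by
Proposition~\ref{prop:galois}(iii).

The adjunction $H\dashv-\circ j$ is $L'\dashv R'$ for the monoidal comonad
$j$, over which the free Hopf module on $p$ is $p$ itself. By
Lemma~\ref{lem:adjoint} its unit consists of co-Galois maps of $j$, and these
are invertible by Proposition~\ref{prop:galois}(iii). The same adjunction is
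$L\dashv R$ for the monoidal comonad $i$, so its counit consists of Galois
maps of $i$. These are invertible by Proposition~\ref{prop:galois}(i), since
the co-Hopf map of $i$ is the identity of $m^*$.
\end{proof}

\subsection{Fundamental theorem of Hopf modules}

We use two standard facts about an arbitrary adjunction $L\dashv R$. The first
is Beck's theorem \cite[Section~3.3]{BW}: $L$ is comonadic if it is
conservative, and each parallel pair whose image has a split equalizer has an
equalizer preserved by $L$. The second concerns a lifting $K$ of $L$ to the
coalgebras for a comonad $S$. The coalgebra morphisms $KRq\to Sq$
corresponding to the counit form a comonad morphism $LR\to S$, and $K$ is the
comparison functor to $LR$-coalgebras followed by the functor which this
morphism induces; see \cite[1.2]{MW}.

\begin{lemma}\label{lem:split}
Suppose that the unit $\nu$ of an adjunction $L\dashv R$ has a natural
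retraction $r$, and that idempotents split in the domain of $L$. Then $L$ is
comonadic.
\end{lemma}

\begin{proof}
For $t\colon LY\to LX$ put $t'=r_X\cdot Rt\cdot\nu_Y$. Then $1'=1$ and
$(Lf\cdot t\cdot Lg)'=f\cdot t'\cdot g$. So if $t$ is inverse to $Lf$ then
$t'$ is inverse to $f$, and $L$ is conservative. For $f,g\colon X\to Y$, a
splitting of an equalizer of $Lf$ and $Lg$ provides $t$ with $t\cdot Lf=1$ and
$Lf\cdot t\cdot Lg=Lg\cdot t\cdot Lg$. It follows that $t'\cdot f=1$ and
$f\cdot t'\cdot g=g\cdot t'\cdot g$. Hence $t'\cdot g$ is idempotent, and its
splitting is a split equalizer of $f$ and $g$. Every functor preserves this
equalizer, so Beck's theorem applies.
\end{proof}

\begin{proposition}\label{prop:fundamental}
Let $a$ be any monoidal comonad on $M$.
\begin{enumerate}[\upshape(i)]
\item If idempotents split in $\cd$ and every $\beta_{q,j}$ is invertible,
  then $K$ is an equivalence.
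\item If $K'$ is an equivalence, then every $\zeta_{p,i}$ is invertible.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The unit of $L\dashv R$ is
$((1\bullet\eta)\circ1)\cdot\rho\colon p\to(p\bullet a)\circ j$. Since
$\epsilon\cdot\eta=\epsilon_u$, following it by $(1\bullet\epsilon)\circ1$
gives the unit of $H\dashv-\circ j$, which is invertible. So it has a natural
retraction. Idempotents split in $\cd^j$ because they do in $\cd$, and $L$ is
comonadic by Lemma~\ref{lem:split}. By Lemma~\ref{lem:adjoint}, the comonad
morphism $LR\to-\circ a$ determined by $K$ has the invertible components
$\beta_{q,j}$. Thus $K$ is an equivalence followed by an isomorphism.

(ii) The composite of $K'$ with the forgetful functor $\cd^a_a\to\cd^a$ is
$R'$. If $K'$ is an equivalence, the unit $p\to R'L'p$ therefore exhibits
$K'L'p$ as a free Hopf module on $p$. By Lemma~\ref{lem:adjoint},
$\zeta_{p,i}$ is the canonical morphism between two free Hopf modules on $p$,
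and so it is invertible.
\end{proof}

\subsection{Summary}

It remains to put the implications in order.

\begin{theorem}[B\"ohm--Lack]\label{thm:main}
Suppose that idempotent 2-cells split in the monoidal bicategory $\cm$, and
that $M$ is a well-pointed naturally Frobenius map-monoidale in $\cm$. For a
monoidal comonad $a$ on $M$, each of the following implies all the others:
\begin{enumerate}[\upshape(a)]
\item there is an antipode $\sigma\colon a\to a^-$;
\item $\hat\beta\colon m.aa\to a.m.a1$ is invertible;
\item $\hat\zeta\colon aa.m^*\to1a.m^*.a$ is invertible;
\item $\beta_{q,x}$ is invertible for all $q\in\cd_a$ and $x\in\cd$;
\item $\beta_{q,j}$ is invertible for all $q\in\cd_a$;
\item $\zeta_{p,x}$ is invertible for all $p\in\cd^a$ and $x\in\cd$;
\item $\zeta_{p,i}$ is invertible for all $p\in\cd^a$;
\item $K\colon\cd^j\to\cd^a_a$ is an equivalence;
\item $K'\colon\cd_i\to\cd^a_a$ is an equivalence.
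\end{enumerate}
\end{theorem}

\begin{proof}
In the following cycle, each labelled arrow is given by the result indicated,
and the two unlabelled arrows are specializations.
\[
\xymatrix@C=3.4pc@R=1.9pc{
\text{(a)}\ar@{=>}[r]^-{\text{\ref{thm:antipode}}} &
\text{(c)}\ar@{=>}[r]^-{\text{\ref{prop:galois}(i)}} &
\text{(d)}\ar@{=>}[r] &
\text{(e)}\ar@{=>}[d]^-{\text{\ref{prop:fundamental}(i)}}\\
\text{(b)}\ar@{=>}[u]^-{\text{\ref{thm:antipode}}}
 \ar@{=>}[dr]_-{\text{\ref{prop:galois}(ii)}} &
\text{(g)}\ar@{=>}[l]_-{\text{\ref{prop:galois}(iv)}} &
\text{(i)}\ar@{=>}[l]_-{\text{\ref{prop:fundamental}(ii)}} &
\text{(h)}\ar@{=>}[l]_-{\text{\ref{prop:key}}}\\
& \text{(f)}\ar@{=>}[u]}
\]
Every condition can be reached from every other.
\end{proof}

\begin{remark}
Well-pointedness was used only for (g)$\Rightarrow$(b). The proof of
Proposition~\ref{prop:fundamental} works in any duoidal category for which $H$
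is an equivalence, so it also works in $\cd^{\mathrm{op}}$. There it gives
(g)$\Rightarrow$(i) and (h)$\Rightarrow$(e). Hence, when idempotents split,
conditions (e), (g), (h) and (i) are equivalent even if $M$ is not
well-pointed.
\end{remark}

\begin{remark}
The splitting of idempotents was used only for (e)$\Rightarrow$(h). As in
\cite{BL}, it is not needed for the equivalence of (a)--(g). To see this,
replace each hom-category of $\cm$ by its idempotent completion. Condition (e)
persists, since it can be tested on free modules and each new free module is a
retract of an old one. So (g) holds in the completion, and therefore in $\cm$.
Thus (e)$\Rightarrow$(g) requires neither of the two extra hypotheses.
\end{remark}

\end{document}
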